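\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{natbib}
\usepackage{hyperref}
\usepackage{setspace}

\theoremstyle{definition}
\newtheorem{lem}{Lemma}
\newtheorem{them}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}

\title{Feasible and Equilibrium Payoffs of OLG Repeated Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study overlapping generation (OLG) repeated games with arbitrary entry dates and unequal lifespans. First, we characterize the payoff vectors that can be given to every generation, without assuming stationary play. Second, we show that this set expands when any one overlap becomes longer, when the discount factor falls, or when players are replaced less often. This strengthens the monotonicity theorem of Kim and Morooka, and in their model our condition for set inclusion is also necessary. Third, we extend both results to subgame perfect equilibrium. When overlaps are long and players are replaced one at a time, the equilibrium payoff set is close to an explicit polytope that is monotone in the effective discount factor. Under nonequivalent utilities, this folk theorem is uniform over all large discount factors and overlap lengths. Examples show that the uniformity can fail without that condition, and that the equilibrium payoff set is not exactly monotone.
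\end{abstract}

\onehalfspacing

\section{Introduction}

In an overlapping generation (OLG) repeated game, each position in a stage game is held by a succession of finitely-lived players. Contemporaries have different ages, so they can gain from trading payoffs over time even when they share a discount factor $\delta$.

\citet{KM}, henceforth KM, describe these gains when the $n$ positions are refilled in a fixed rotation, all players have the same lifespan, and play is stationary. They show that the feasible payoff set depends on $\delta$ and the length $T$ of an overlap only through the effective discount factor $\Delta=\delta^T$. Their main comparative statics theorem says that the set shrinks as $\Delta$ rises, also when the overlaps have unequal lengths in fixed proportions. They note that their model excludes other patterns of entry, and they leave the equilibrium payoff set as an open problem. In this paper, we take up both questions.

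First, we characterize the feasible payoff set for every overlapping structure with bounded lifespans (Theorem~\ref{them:1}). Entry dates need not be periodic, several players may enter together, and play need not be stationary. We ask only that successive holders of a position obtain the same payoff. In KM's model this gives exactly their feasible payoff set.

Second, we prove that the set is monotone in the effective discount factor of \emph{each overlap separately}, and that it expands when a replacement is cancelled (Theorem~\ref{them:2}). Under a fixed rotation, this overlap-by-overlap comparison is necessary and sufficient for set inclusion in all stage games. The same statements hold for the \emph{sequentially individually rational} payoffs. These are the feasible payoffs that leave each player at least her minmax value, on average, over every final part of her life.

Third, we show that the sequentially individually rational payoffs are the equilibrium payoffs in the limit (Theorem~\ref{them:3}). Suppose that players are replaced one at a time, that overlaps are long and of comparable length, and that some stage payoff vector strictly exceeds the minmax point. If $\Delta$ is bounded away from zero, no further condition on the stage game is needed. If no two players have equivalent utilities, the approximation is uniform over all large $\delta$ and $T$, whatever the value of $\Delta$. The equilibria use neither public randomization nor observation of mixed actions. As a consequence, KM's monotonicity holds for equilibrium payoffs up to a vanishing error. KM obtain equilibrium monotonicity when every extreme point of the stage payoff set is a static Nash payoff. We show that in general the error cannot be dropped.

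\medskip
\noindent\textbf{Related Literature}

Folk theorems for OLG games begin with \citet{Kandori} and \citet{Smith}, and \citet{Gossner} treats unobservable mixed actions. These results sustain the feasible and individually rational payoffs of the stage game. That is the limit set at $\Delta=1$, but it usually omits equilibrium payoffs when $\Delta<1$. \citet{Morooka21,Morooka22} fixes a large $\delta$ and then lets $T$ grow, so that $\Delta\to0$. The later paper obtains the smallest cube containing the feasible and individually rational stage payoffs, defined with effective minimax values. To our knowledge, the limit equilibrium set has not been determined for any $\Delta$ strictly between $0$ and $1$. Theorem~\ref{them:3} determines it for all of them.

Sequential individual rationality comes from the study of infinitely-lived players with unequal discount factors by \citet{LP}; see also \citet{CT} and \citet{Sugaya}. There, continuation games are all alike. Here, the available punishments change with the players' ages, and Lemma~\ref{lem:delay} is needed to deal with this.

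Several of our tools are borrowed. Averaging play within an overlap is due to KM. The convexity step in Theorem~\ref{them:2} is the one used by \citet{APS} for monotonicity in the discount factor. Rewards at the end of life appear in \citet{Kandori} and \citet{Smith}. Lemma~\ref{lem:step} adapts the half-space decomposition of \citet{FLM} and the treatment of mixed punishments in \citet{FM} and \citet{ADS}. We control the resulting continuation payoffs with the quadratic estimate of \citet{Blackwell}.

Section~\ref{sec:model} sets out the model. Sections~\ref{sec:char} and~\ref{sec:cs} give the characterization and the comparative statics, and Section~\ref{sec:eq} turns to equilibrium. Section~\ref{sec:ex} contains examples, Section~\ref{sec:disc} examines the limits of the results, and Section~\ref{sec:conc} concludes. The longer proofs are in the appendix.

\section{Model}\label{sec:model}

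\subsection{Stage Game}

There are positions $N=\{1,\dots,n\}$, $n\ge2$, with finite action sets $A_i$ and payoff functions $u_i:A\to\mathbb R$, where $A=\prod_iA_i$. After adding constants, we may assume that each minmax value is zero:
\[
\min_{\alpha_{-i}}\max_{a_i}u_i(a_i,\alpha_{-i})=0,
\]
where $\alpha_{-i}$ ranges over profiles of independent mixed actions. Let $V=co\{u(a):a\in A\}$ and $V^*=V\cap\mathbb R^n_+$. Write $|\cdot|$ for the Euclidean norm, $B=\max_a|u(a)|$, $\bar u_i=\max_au_i(a)$, and $\mathbf 1=(1,\dots,1)$. The game has \emph{nonequivalent utilities} (NEU) if no $u_i$ is a positive affine transformation of another $u_j$ \citep{ADS}.

\subsection{OLG Repeated Game}

An \emph{overlapping structure} is a sequence $S=(T_k,N_k)_{k\ge1}$ with $T_k\in\mathbb N$ and $N_k\subseteq N$. The game runs as follows.
\begin{itemize}
\item \emph{Overlap} $k$ consists of periods $t_k,\dots,t_{k+1}-1$, where $t_1=1$ and $t_{k+1}=t_k+T_k$.
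\item At the start of overlap $k$, a new player (an \emph{entrant}) takes each position in $N_k$, and the previous holder retires. Positions outside $N_1$ are first held by players of generation $0$. Lifespans are bounded.
\item Each player maximizes the discounted sum of her stage payoffs over her life, with discount factor $\delta\in(0,1]$. We write $\Delta_k=\delta^{T_k}$.
\item A public randomization device (PRD) is available in each period. Players observe all past action profiles and PRD realizations, but not mixed actions.\footnote{KM let a player see only the PRD realizations after her birth. The equilibria we construct ignore the PRD, so they are equilibria under that assumption too. We use a fully public history for the upper bound $E\subseteq R$ below.}
\end{itemize}
The structure is \emph{cyclic} if $N_k$ consists of the single position congruent to $k$ modulo $n$, and $T_{k+n}=T_k$. This is KM's model, with $T_k=T$ in its basic version and $T_k=M_kT$ in its extension.

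A \emph{path} is a sequence $x=(x^t)_{t\ge1}$ in $V$. Every strategy profile induces a path of expected stage payoffs, and every path can be implemented with the PRD. Let $e_i(t)$ be the last period of the player who holds position $i$ in period $t$. Her remaining payoff and her average remaining payoff are
\[
y_i^t(x)=\sum_{s=t}^{e_i(t)}\delta^{s-t}x_i^s,\qquad \hat y_i^t(x)=\frac{y_i^t(x)}{y_i^t(\mathbf 1)}.
\]
The path \emph{delivers} $v\in\mathbb R^n$ if $\hat y_i^{t_k}(x)=v_i$ for all $k$ and all $i\in N_k$. It is \emph{sequentially individually rational} (SIR) if $y_i^t(x)\ge0$ for all $i$ and $t$. We study three sets:
\begin{align*}
F(\delta,S)&=\{v:\text{some path delivers }v\},\\
R(\delta,S)&=\{v:\text{some SIR path delivers }v\},\\
E(\delta,S)&=\{v:\text{the path of some subgame perfect equilibrium delivers }v\}.
\end{align*}
After any history, a player can secure an expected payoff of at least zero in each remaining period by playing myopic best responses. Taking expectations shows that every equilibrium path is SIR. Hence $E\subseteq R\subseteq F$.

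\section{A Characterization for Arbitrary Overlapping Structures}\label{sec:char}

Let $\ell_i(k)$ be the least $l>k$ with $i\in N_l$, and put $D_i^k=\Delta_k\Delta_{k+1}\cdots\Delta_{\ell_i(k)-1}$.

\begin{them}\label{them:1}
Let $\delta<1$. Then $v\in F(\delta,S)$ if and only if there is a sequence $(w^k)_{k\ge1}$ in $V$ such that, for every $k$,
\begin{align}
w^k&\in(1-\Delta_k)V+\Delta_kw^{k+1},\label{eq:a}\\
w_i^k&=v_i\quad\text{for all }i\in N_k.\label{eq:b}
\end{align}
Moreover, $v\in R(\delta,S)$ if and only if the sequence can be chosen to satisfy also
\begin{equation}\label{eq:c}
w_i^k\ge D_i^kv_i\quad\text{for all }i\in N\text{ and all }k.
\end{equation}
For $\delta=1$, we have $F(1,S)=V$ and $R(1,S)=V^*$.
\end{them}

The vector $w^k$ is what infinitely-lived players would obtain from overlap $k$ onward. If all holders of a position get the same average payoff, then an infinitely-lived holder gets it too, starting from any entry date. The overlapping structure therefore matters only through which coordinates of $w^k$ are fixed and through the numbers $\Delta_k$ and $D_i^k$.

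\begin{proof}
Let $\delta<1$. For a path $x$, define
\begin{equation}\label{eq:w}
w^k=(1-\delta)\sum_{s\ge t_k}\delta^{s-t_k}x^s\in V.
\end{equation}
Then $w^k=(1-\Delta_k)\bar x^k+\Delta_kw^{k+1}$, where $\bar x^k\in V$ is the discounted average of $x$ over overlap $k$. This gives \eqref{eq:a}. Also,
\begin{equation}\label{eq:id}
(1-\delta)y_i^{t_k}(x)=w_i^k-D_i^kw_i^{\ell_i(k)},\qquad(1-\delta)y_i^{t_k}(\mathbf 1)=1-D_i^k.
\end{equation}
Suppose that $x$ delivers $v$. For $i\in N_k$, \eqref{eq:id} gives $w_i^k-v_i=D_i^k(w_i^{\ell_i(k)}-v_i)$. Iterate this along the entry dates of position $i$. Since $D_i^k\le\delta<1$ and $V$ is bounded, \eqref{eq:b} follows. If $x$ is SIR, then \eqref{eq:id} and \eqref{eq:b} give \eqref{eq:c}.

Conversely, let $(w^k)$ satisfy \eqref{eq:a} and \eqref{eq:b}. Let $x$ equal $(w^k-\Delta_kw^{k+1})/(1-\Delta_k)\in V$ throughout overlap $k$. As $(w^k)$ is bounded, \eqref{eq:w} holds, and so $x$ delivers $v$ by \eqref{eq:id}. Under \eqref{eq:c}, we have $y_i^{t_k}(x)\ge0$ for all $i$ and $k$. Since $x$ is constant on overlap $k$, the sum $\sum_{s=t}^{e_i(t_k)}\delta^{s-t_k}x_i^s$ is monotone in $t\in[t_k,t_{k+1}]$. It is nonnegative at both ends of this interval, so $x$ is SIR.

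Finally, let $\delta=1$. If $x$ delivers $v$, then $x_i^s-v_i$ sums to zero over the life of each entrant in position $i$. Lifespans are bounded, so $\frac1t\sum_{s\le t}x^s\to v$ and $v\in V$. If $x$ is SIR, then $v\ge0$. Constant paths give the reverse inclusions.
\end{proof}

\begin{coro}\label{cor:periodic}
Suppose that $S$ repeats every $P$ overlaps. Then each $v\in F(\delta,S)$ is delivered by a path that is constant on overlaps and repeats every $P$ overlaps. If $v\in R(\delta,S)$, this path can be taken to be SIR.
\end{coro}

\begin{proof}
For $\delta=1$, use a constant path. For $\delta<1$, the sequences in $V$ satisfying \eqref{eq:a}--\eqref{eq:b}, or \eqref{eq:a}--\eqref{eq:c}, form a convex set. This set is compact in the product topology and is mapped into itself by the shift $k\mapsto k+P$. Any limit point of the Ces\`aro averages of the shifts of one element is a $P$-periodic element. The path built from it in the proof of Theorem~\ref{them:1} is as required.
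\end{proof}

Thus, for cyclic $S$, our set $F$ is KM's stationary feasible payoff set. When $T_k=T$ for all $k$, we write $F(\Delta)$ and $R(\Delta)$ with $\Delta=\delta^T$. Reading superscripts of $x$ modulo $n$, the set $F(\Delta)$ consists of the vectors
\begin{equation}\label{eq:F}
v_i=\frac{\sum_{k=1}^n\Delta^{k-1}x_i^{i+k-1}}{\sum_{k=1}^n\Delta^{k-1}},\qquad x^1,\dots,x^n\in V,
\end{equation}
where $x^k$ now denotes the payoff vector in overlap $k$. The polytope $R(\Delta)$ is obtained by adding the $n^2$ inequalities
\begin{equation}\label{eq:R}
\sum_{k=l}^n\Delta^{k-l}x_i^{i+k-1}\ge0,\qquad i,l=1,\dots,n.
\end{equation}

\section{Comparative Statics}\label{sec:cs}

\subsection{Monotonicity}

We compare $(\delta,S)$ with $(\delta',S')$, and mark with a prime the objects belonging to the second pair.

\begin{them}\label{them:2}
\leavevmode
\begin{enumerate}
\item If $\Delta_k\le\Delta_k'$ and $N_k\subseteq N_k'$ for all $k$, then
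\[
F(\delta',S')\subseteq F(\delta,S)\qquad\text{and}\qquad R(\delta',S')\subseteq R(\delta,S).
\]
\item Let $S$ and $S'$ be cyclic. If one of these two inclusions holds for every stage game, then $\Delta_k\le\Delta_k'$ for all $k$.
\end{enumerate}
\end{them}

KM's Theorems 2 and 4 are the statement about $F$ in part 1 for cyclic structures with $\Delta_k=\Delta^{M_k}$ and $\Delta_k'=(\Delta')^{M_k}$. Even for cyclic structures, part 1 says more. Lengthening a single overlap never removes a payoff vector, however unbalanced the structure becomes.

\begin{proof}
For part 1, suppose first that $\delta'=1$. Then the two smaller sets are $V$ and $V^*$, and constant paths deliver them under $(\delta,S)$. So let $\delta'<1$, which implies $\delta<1$. Take $v\in F(\delta',S')$ and a sequence $(w^k)$ as in Theorem~\ref{them:1}. Write $w^k=(1-\Delta_k')x^k+\Delta_k'w^{k+1}$ with $x^k\in V$. Then
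\[
\frac{w^k-\Delta_kw^{k+1}}{1-\Delta_k}=\frac{1-\Delta_k'}{1-\Delta_k}\,x^k+\frac{\Delta_k'-\Delta_k}{1-\Delta_k}\,w^{k+1}\in V.
\]
So the same sequence satisfies \eqref{eq:a} for $(\delta,S)$. It satisfies \eqref{eq:b} because $N_k\subseteq N_k'$. If $v\in R(\delta',S')$, then $v\ge0$. Moreover, $\ell_i(k)\ge\ell_i'(k)$, so $D_i^k\le D_i'^{\,k}$. Hence \eqref{eq:c} is preserved as well.

For part 2, we may assume $\delta'<1$. Take $A_i=\{0,1\}$ and $u_i(a)=\prod_ja_j$. Then $V$ is the segment from $0$ to $\mathbf 1$, and all paths are SIR, so $R=F$. Fix $k$, and read positions modulo $n$. Consider the path equal to $0$ in the overlaps congruent to $k$ and to $\mathbf 1$ in the others. Under $(\delta',S')$ it delivers some $v$. Since \eqref{eq:b} forces $w^l=v_l\mathbf 1$ for every $l$, we have $v_k=\Delta_k'v_{k+1}$ and $v_{k+1}>0$. By assumption, $v\in F(\delta,S)$. As $v\notin V$, we must have $\delta<1$. Now \eqref{eq:a} gives $v_k\ge\Delta_kv_{k+1}$, and therefore $\Delta_k\le\Delta_k'$.
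\end{proof}

KM show by example that a sequence of \emph{unequal} payoffs for successive generations can become infeasible when $\delta$ falls. By Theorem~\ref{them:2}, it is the unequal payoffs that cause this failure. Non-stationary play does not cause it by itself.

\subsection{The Two Limits}

\begin{coro}\label{cor:limits}
In the cyclic model with equal overlaps, $R(\Delta)$ converges to $V^*$ as $\Delta\to1$, and to the cube $\prod_i[\min_{v\in V^*}v_i,\max_{v\in V^*}v_i]$ as $\Delta\to0$.
\end{coro}

\begin{proof}
We have $V^*\subseteq R(\Delta)\subseteq F(\Delta)\cap\mathbb R^n_+$, and $F(\Delta)\to V$ as $\Delta\to1$ by \eqref{eq:F}. This gives the first limit. Next, let $v\in R(\Delta)$ with $\Delta<1$. Then $v_i=w_i^i$, and $w^i\in V^*$ by \eqref{eq:c}. So $R(\Delta)$ lies in the cube. Conversely, any $x^1,\dots,x^n\in V^*$ satisfy \eqref{eq:R}, and $v_i\to x_i^i$ in \eqref{eq:F} as $\Delta\to0$.
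\end{proof}

The family $R(\Delta)$ therefore connects the payoff sets in the two earlier kinds of folk theorem.

\section{Equilibrium Payoffs}\label{sec:eq}

\subsection{A Folk Theorem for Every Effective Discount Factor}

Call $S$ \emph{$(m,T)$-regular} if each $N_k$ is a singleton, $T\le T_k\le mT$ for all $k$, and every position appears among any $m$ consecutive sets $N_k$. Such a structure need not be periodic, and lifespans may differ. KM's structures are $(m,T)$-regular with $m=\max\{n,M_1,\dots,M_n\}$.

Say that the \emph{$\epsilon$-folk theorem} holds at $(\delta,S)$ if the following is true. For every SIR path $x$, there is a subgame perfect equilibrium with a deterministic sequence of action profiles on its path, in which each entrant's average payoff is within $\epsilon$ of her average payoff under $x$. Further, if $S$ and $x$ repeat every $P$ overlaps, so does that sequence.

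\begin{them}\label{them:3}
Suppose that $V$ contains a strictly positive vector. Fix $m$ and $\epsilon>0$.
\begin{enumerate}
\item For every $\underline\Delta\in(0,1)$, there is $\bar T$ such that the $\epsilon$-folk theorem holds whenever $S$ is $(m,T)$-regular, $T\ge\bar T$, and $\delta^T\ge\underline\Delta$.
\item Under NEU, there are $\bar T$ and $\bar\delta<1$ such that the $\epsilon$-folk theorem holds whenever $S$ is $(m,T)$-regular, $T\ge\bar T$, and $\delta\ge\bar\delta$.
\end{enumerate}
\end{them}

The target path need not give equal payoffs to successive generations. Since every equilibrium path is SIR, the theorem describes all equilibrium payoff sequences up to $\epsilon$. In KM's model it gives the equilibrium version of their two main results.

\begin{coro}\label{cor:eq}
Suppose that $V$ contains a strictly positive vector. Fix $M_1,\dots,M_n$, and write $E(\delta,T)$ and $R(\delta^T)$ for the sets belonging to the cyclic structure with $T_k=M_kT$. If $(\delta,T)$ lies in the range of either part of Theorem~\ref{them:3}, then
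\[
E(\delta,T)\subseteq R(\delta^T)\subseteq E(\delta,T)+[-\epsilon,\epsilon]^n.
\]
Moreover, $E(\delta',T')\subseteq E(\delta,T)+[-\epsilon,\epsilon]^n$ for every $(\delta',T')$ with $(\delta')^{T'}\ge\delta^T$.
\end{coro}

\begin{proof}
Apply Theorem~\ref{them:3} to the periodic path of Corollary~\ref{cor:periodic}. The equilibrium path is periodic, so it gives all entrants in a position the same payoff. For the last claim, Theorem~\ref{them:2} gives $E(\delta',T')\subseteq R((\delta')^{T'})\subseteq R(\delta^T)$.
\end{proof}

\subsection{Outline of the Proof}

An SIR path may hold a young player below her minmax value for a long time. Minmaxing her for some periods and then returning to the path would then be a reward. The first lemma removes this obstacle: the path can be postponed by one period without changing anyone's average remaining payoff. We say that a sequence $(x^s)_{s\ge t}$ in $V$ is SIR \emph{from $t$} if $y^s(x)\ge0$ for all $s\ge t$.

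\begin{lem}\label{lem:delay}
Let $x$ be SIR from $t$, and let periods $t$ and $t+1$ belong to the same overlap. Then there is $x'$, SIR from $t+1$, such that
\[
y^t(x)=\hat y^t(x)+\delta y^{t+1}(x').
\]
\end{lem}

A promised payoff can thus be split in two ways. Today's share can be $x^t$, which is feasible. It can also be $\hat y^t(x)$, which is nonnegative but may be infeasible. The second lemma shows that, in any direction, one of the two splits is compatible with incentives. Let $H_0$ be the linear span of $V-V$.

\begin{lem}\label{lem:step}
Suppose that $V$ contains a strictly positive vector, and let $\eta>0$. Let $H=\mathbb R^n$, or let NEU hold and $H=H_0$. There is a constant $C$ such that, for every $\lambda\in H$, there are a mixed action profile $\alpha$ and a map $g:A\to V+H$ with $|g|\le C$ and the following properties. The profile $\alpha$ is a Nash equilibrium, with payoff vector $0$, of the game with payoffs $u-g$. In addition, at least one of the following holds:
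\begin{enumerate}
\item[(i)] $\lambda\cdot g(a)\ge\lambda\cdot q$ for all $a\in A$ and all $q\in V$;
\item[(ii)] $\lambda\cdot g(a)\ge\lambda\cdot q$ for all $a\in A$ and all $q\in(V+H)\cap[\eta,B]^n$.
\end{enumerate}
\end{lem}

Here $g(a)$ is the amount deducted from the players' promises when $a$ is played. We apply Lemma~\ref{lem:step} with $\lambda$ equal to the gap between the promises and the payoffs of a reference path. Over $L$ periods, this gap grows only to order $\sqrt L$. A retiring player's promise is paid exactly in a short window at the end of her life. The other players' gaps are settled by small changes to future play. A change that favors one player just before she retires can be reversed just afterwards, and this leaves her younger contemporaries unaffected. For this reason, part 1 needs no condition on the dimension of $V$.

\section{Examples}\label{sec:ex}

\subsection{The Prisoners' Dilemma}

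Take the cyclic model with equal overlaps and the stage game used by KM, in which cooperating costs a player $1$ and gives her opponent $2$. Then $V$ has vertices $(1,1)$, $(2,-1)$, $(0,0)$, and $(-1,2)$.

By convexity and symmetry, the best symmetric payoff is attained by giving the young player some $a$ and the old player some $b$ in every overlap, with $(a,b)\in V$. Each player then gets $(a+\Delta b)/(1+\Delta)$, and \eqref{eq:R} requires $b\ge0$ and $a+\Delta b\ge0$. The best symmetric payoffs in $F(\Delta)$ and $R(\Delta)$ are, respectively,
\[
\max\Big\{1,\frac{2-\Delta}{1+\Delta}\Big\}\qquad\text{and}\qquad\max\Big\{1,\frac{3}{2(1+\Delta)}\Big\}.
\]
So, in the limit, equilibrium play can improve on permanent cooperation exactly when $\Delta<1/2$. At $\Delta=1/3$, the two values are $5/4$ and $9/8$. In particular, $R(\Delta)$ can be strictly smaller than $F(\Delta)\cap\mathbb R^n_+$.

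\subsection{A Three-player Game}

The set $R(\Delta)$ can also be strictly larger than the set delivered by paths in $V^*$. Let each of three players name a position, and let $u_i$ be $2$ minus the number of players who name $i$. The minmax values are zero, payoffs sum to $3$, and no payoff exceeds $2$.

Let $\Delta=1/2$. If everybody always names the youngest player, each entrant receives $-1$, $2$, and $2$ in her three overlaps. This path is SIR and delivers $\frac27\mathbf 1$. On a path in $V^*$, the payoffs of the young, middle-aged, and old players, weighted by $1$, $1/2$, and $1/4$, sum to at least $1$ in each period. Such a path cannot deliver a symmetric payoff below $4/7$.

\section{Discussions}\label{sec:disc}

\subsection{Exact Monotonicity of Equilibrium Payoffs}

One might hope to take $\epsilon=0$ in the last statement of Corollary~\ref{cor:eq}, at least when $\delta$ is fixed and $T$ increases. This is false.

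\begin{prop}\label{prop:exact}
In the Prisoners' Dilemma above with $1/2<\delta<1/\sqrt2$, the set $E(\delta,1)$ contains a strictly positive vector, while $E(\delta,2)=\{0\}$.
\end{prop}

\begin{proof}
For $T=1$, let the old always defect, and let the young cooperate if and only if all earlier young players did. This is an equilibrium, and it gives each entrant $(2\delta-1)/(1+\delta)>0$.

Now take any equilibrium for $T=2$. The old player defects in the second period of each overlap, since it is her last. Let $o_k$ be the probability that she cooperates in the first period of overlap $k$. Let $Y_k$ be the expected discounted number of times that the young player cooperates in overlap $k$. The entrant of overlap $k$ obtains $2o_k-Y_k+\delta^2(2Y_{k+1}-o_{k+1})$. By always defecting she would obtain at least $2o_k$. Hence
\[
Y_k+\delta^2o_{k+1}\le2\delta^2Y_{k+1}.
\]
Since $2\delta^2<1$ and $(Y_k)$ is bounded, $Y_k=o_{k+1}=0$ for all $k$. Thus only $0$ can be delivered, and permanent defection delivers it.
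\end{proof}

\subsection{The Hypotheses of the Folk Theorem}

Part 2 of Theorem~\ref{them:3} is false without NEU. Consider the game of \citet{FM} in which three players each have two actions, all get $1$ if their actions agree, and all get $0$ otherwise. The minmax values are zero, so $0\in R(\Delta)$ for every $\Delta$. The next proof adapts their argument.

\begin{prop}\label{prop:neu}
In this game, with a cyclic structure, equal overlaps, and $\delta<1$, every $v\in E(\delta,T)$ satisfies $v_i\ge(1-\delta^T)/4-T\delta^T$ for all $i$.
\end{prop}

\begin{proof}
For $1\le s\le T$, let $\mu_s$ be the infimum of the expected infinite-horizon discounted average of the common payoff. The infimum is over all equilibria and all histories with $s$ periods left in the current overlap. Put $\mu_0=0$. At such a history, each player's remaining payoff, multiplied by $1-\delta$, is at most the infinite-horizon average and falls short of it by at most $\delta^s$.

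In any mixed action profile, two players put probability at least $1/2$ on the same action. The third can then get at least $1/4$ in the current period. Hence $\mu_s\ge(1-\delta)/4+\delta\mu_{s-1}-\delta^s$, which gives $\mu_T\ge(1-\delta^T)/4-T\delta^T$. Finally, $v_i\ge\mu_T$ by \eqref{eq:b} and \eqref{eq:w}.
\end{proof}

For each fixed $\delta<1$, this bound tends to $1/4$ as $T\to\infty$. By part 1 of Theorem~\ref{them:3}, payoffs near $0$ are nevertheless equilibrium payoffs when $T$ is large and $\delta^T$ stays away from zero.

Nor can one drop the assumption that players are replaced one at a time. If both players of the Prisoners' Dilemma always retire together, backward induction gives $E=\{0\}$, whereas $R=V^*$.

\section{Conclusion}\label{sec:conc}

The monotonicity found by KM holds for arbitrary overlapping structures and for each overlap separately. It also holds for the sequentially individually rational payoffs, which are the limit equilibrium payoffs at every positive effective discount factor and, under NEU, uniformly down to zero.

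We have not characterized equilibrium payoffs when players retire simultaneously, when no stage payoff vector strictly exceeds the minmax point, or when utilities are equivalent and $\delta^T\to0$. In the last case, \citet{Morooka22} studies the limit in which $T$ grows first. We have also assumed that entrants observe the actions taken before their entry.

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:delay}}

For $s\ge t$, put
\[
\Omega_s=\sum_{r=t}^s\delta^{r-t},\qquad X^s=\sum_{r=t}^s\delta^{r-t}x^r,\qquad\Pi_s=1-\frac1{\Omega_s}.
\]
Then $X^s/\Omega_s\in V$, and $\Pi_s$ increases from $\Pi_t=0$. For $s>t$, define
\[
x'^{\,s}=\Pi_sx^s+(1-\Pi_s)\frac{X^{s-1}}{\Omega_{s-1}}\in V.
\]
Since $\Pi_s-\Pi_{s-1}=\delta^{s-t}/(\Omega_s\Omega_{s-1})$, we have $\delta^{s-t}x'^{\,s}=\Pi_sX^s-\Pi_{s-1}X^{s-1}$. Fix $i$ and $s>t$, and let $e=e_i(s)$. Summing from $s$ to $e$ gives
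\begin{equation}\label{eq:tele}
\delta^{s-t}y_i^s(x')=\Pi_eX_i^e-\Pi_{s-1}X_i^{s-1}=\Pi_{s-1}\delta^{s-t}y_i^s(x)+(\Pi_e-\Pi_{s-1})X_i^e.
\end{equation}
The number $X_i^e$ is a discounted sum of the remaining payoffs of the successive holders of position $i$ between $t$ and $e$. It is therefore nonnegative, and so $x'$ is SIR from $t+1$.

For $s=t+1$, we have $e=e_i(t)$, $X_i^e=y_i^t(x)$, and $\Omega_e=y_i^t(\mathbf 1)$. Thus \eqref{eq:tele} reads $\delta y_i^{t+1}(x')=y_i^t(x)-\hat y_i^t(x)$. \qed

\subsection{Proof of Lemma~\ref{lem:step}}

Let $h^i$ be the orthogonal projection of the $i$-th unit vector onto $H$, so that $h^i\cdot f=f_i$ for $f\in H$. No $u_i$ is constant, because $\min_au_i(a)\le0<\bar u_i$. Hence $0<|h^i|\le1$. Put $\hat h^i=h^i/|h^i|$.

Let $J_i$ be the set of $j$ such that $h^j$ is a multiple of $h^i$. If $H=\mathbb R^n$, then $J_i=\{i\}$. If $H=H_0$, then $h^j=ch^i$ means that $u_j-cu_i$ is constant. By NEU, $J_i$ then contains at most one $j\ne i$, and for this $j$ we have $c<0$.

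We first construct a pair $(\alpha^i,g^i)$ for each $i$. Let the positions outside $J_i$ play their parts of a profile that minmaxes $i$. Let those in $J_i$ play a Nash equilibrium of the induced game. Call the resulting profile $\alpha^i$. Then $u_i(\alpha^i)\le0$. This is immediate if $J_i=\{i\}$. If $J_i=\{i,j\}$, the induced game is zero-sum up to rescaling, and $j$ has a strategy that holds $i$ to zero.

For $l\notin J_i$, choose $f^l\in H$ with $f_l^l=1$ and $f_i^l=0$. Then $f_j^l=0$ for all $j\in J_i$. Define
\[
g^i(a)=u(\alpha^i)+\sum_{l\notin J_i}\big(u_l(a_l,\alpha^i_{-l})-u_l(\alpha^i)\big)f^l.
\]
Each term of the sum has mean zero under $\alpha^i$. So, in the game $u-g^i$, every action of a player $l\notin J_i$ earns $0$ against $\alpha^i_{-l}$. For $j\in J_i$, the function $g_j^i$ is the constant $u_j(\alpha^i)$, and $j$ is playing a best response. Thus $\alpha^i$ is a Nash equilibrium of $u-g^i$ with payoff vector $0$.

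Let $C_0>0$ bound $|g^i(a)-q|$ over all $i$, $a$, and $q\in[0,B]^n$, and put $\kappa=\eta/C_0$. If $\lambda=0$, any of the pairs above will do. Otherwise, we may assume $|\lambda|=1$.

Suppose that $|\lambda+\hat h^i|\le\kappa$ for some $i$. Use $(\alpha^i,g^i)$. For $q\in(V+H)\cap[\eta,B]^n$, we have $g^i(a)-q\in H$, and so
\[
\lambda\cdot(g^i(a)-q)\ge-\hat h^i\cdot(g^i(a)-q)-\kappa C_0=\frac{q_i-u_i(\alpha^i)}{|h^i|}-\eta\ge0.
\]
This is (ii).

Suppose instead that $|\lambda+\hat h^l|>\kappa$ for all $l$. The $l$-th coordinate of $\lambda+\hat h^l$ is
\[
|h^l|(1+\lambda\cdot\hat h^l)=\tfrac12|h^l|\,|\lambda+\hat h^l|^2\ge\tfrac12|h^l|\kappa^2.
\]
Divide $\lambda+\hat h^l$ by this coordinate to obtain $f^l\in H$. Then $f_l^l=1$, $\lambda\cdot f^l\ge0$, and $|f^l|$ is bounded independently of $\lambda$. Let $\alpha$ be a pure profile $a^*$ that maximizes $\lambda\cdot u$, and put
\[
g(a)=u(a^*)+2B\sum_{l:\,a_l\ne a_l^*}f^l.
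\]
In the game $u-g$, the profile $a^*$ yields $0$, and a unilateral deviation yields at most $0$. Also, $\lambda\cdot g(a)\ge\lambda\cdot u(a^*)$ for all $a$, which gives (i). \qed

\subsection{Proof of Theorem~\ref{them:3}}

\paragraph{Step 1: Preliminaries.}
Choose a strictly positive $v^0$ in the relative interior of $V$. Since no $u_i$ is constant, $v_i^0<\bar u_i$. Choose $\rho>0$ so small that
\[
Z:=\{z\in v^0+H_0:|z-v^0|\le\rho\}\subseteq V\cap\prod_i[\rho,\bar u_i-\rho].
\]
Choose $d\in H_0$ with all coordinates nonzero. This is possible because no coordinate vanishes identically on $H_0$. Fix $\theta\in(0,1)$, and put $\eta=\theta\rho$.

We treat two cases together.
\begin{itemize}
\item \emph{Case I.} Here $\delta^T\ge\underline\Delta$. Put $L=T$ and $H=\mathbb R^n$. The \emph{blocks} are the overlaps. A path is \emph{admissible} if it is SIR.
\item \emph{Case II.} Here NEU holds, and $L\le T$ is an integer with $\delta^L\ge\underline\Delta:=1/2$. Put $H=H_0$. Each overlap is cut into \emph{blocks} of length between $L$ and $2L$. A path is \emph{admissible} if it takes values in $V^*$.
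\end{itemize}
Since $m\ge n\ge2$, in both cases the blocks have lengths in $[L,mL]$, and $\delta^L\ge\underline\Delta$. Admissibility from a period $t$ is defined in the obvious way.

Let $K=\lceil L^{2/3}\rceil$, and take $L$ large enough that $K<L$. The last $K$ periods of each overlap form its \emph{window}. The letter $C$ denotes constants that may depend on the stage game, $m$, $\theta$, and $\underline\Delta$, but not on $L$, $T$, $\delta$, $S$, or any path. We extend $y^t$ linearly to arbitrary sequences of vectors. Two facts will be used.

\medskip
\noindent(A) \emph{If $\xi$ is admissible from $t$, and $t$ and $t+1$ lie in the same overlap, then some $\xi'$ admissible from $t+1$ satisfies $y^t(\xi)-\delta y^{t+1}(\xi')\in(V+H)\cap[0,B]^n$.}

In Case I this is Lemma~\ref{lem:delay}. In Case II, take $\xi'=\xi$.

\medskip
\noindent(B) \emph{If $t$ is the first period of a block and $b\in H$, there is a sequence $(\zeta^s)_{s\ge t}$ in $H_0$, zero outside the first $m+1$ blocks, with $y^t(\zeta)=b$ and $|\zeta^s|\le C|b|/L$.}

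For one of these blocks $I$, let $\omega_I=\sum_{s\in I}\delta^{s-t}$. Then $\omega_I\ge L\underline\Delta^{m(m+1)}$. In Case II, let $\zeta=b/\omega_I$ on the first block $I$, and $\zeta=0$ elsewhere.

In Case I, fix $i$. Let $I$ be the last overlap of the current holder of position $i$, and let $I'$ be the following overlap. By regularity, both are among the first $m+1$ blocks. Consider the sequence equal to $b_id/(d_i\omega_I)$ on $I$, to $-b_id/(d_i\omega_{I'})$ on $I'$, and to zero elsewhere. It gives the current holder of position $i$ a payoff of $b_i$. Every other current player either retires before $I$ or is present throughout $I$ and $I'$, because only one player retires at a time. So she gets $0$. Summing these sequences over $i$ proves (B).

\paragraph{Step 2: Continuation equilibria.}
A \emph{state} in period $t$ is a triple $(\xi,z,b)$. Here $\xi$ is admissible from $t$, the \emph{reserve} $z=(z^s)_{s\ge t}$ is a sequence in $Z$, and the \emph{balance} $b$ lies in $H$. The state's \emph{promise} is
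\[
p=y^t\big((1-\theta)\xi+\theta z\big)+b.
\]

\noindent\emph{Claim.} Fix $c>0$. For all sufficiently large $L$, the following holds. Let a state in period $t$ satisfy $|b|\le c$ and $|z^s-v^0|\le cK/L$ for all $s$. Assume that $b=0$ if $t$ lies in a window and is not its first period. Then the game starting in period $t$ has a subgame perfect equilibrium in which the current players' expected remaining payoffs are $p$.

\medskip
In proving the claim, we let $C$ depend on $c$ as well. The strategies are given by three rules, in which primes denote next period's values and $a$ is the realized action profile.

\emph{Rule 1: a period $t$ outside the windows.} Apply Lemma~\ref{lem:step} with $\lambda=b$, and play the profile $\alpha$ that it provides. If (i) holds, put $\xi'=\xi$. Otherwise, take $\xi'$ from (A). Let
\[
q=(1-\theta)\big(y^t(\xi)-\delta y^{t+1}(\xi')\big)+\theta z^t.
\]
In the first case $q\in V$, and in the second $q\in(V+H)\cap[\eta,B]^n$. Either way, $b\cdot(q-g(a))\le0$ for all $a$. Keep $z$, and define $b'\in H$ by $\delta b'=b+q-g(a)$. Then
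\begin{equation}\label{eq:promise}
u(a)+\delta p'=p+u(a)-g(a)
\end{equation}
and
\begin{equation}\label{eq:quad}
\delta^2|b'|^2\le|b|^2+|q-g(a)|^2\le|b|^2+C.
\end{equation}

\emph{Rule 2: a window.} Let $j$ be the position whose holder retires at the end of the window. Let $t$ be the window's first period, or the initial period if play starts inside the window. Put $\Lambda=y_j^t(\mathbf 1)$. We check below that
\begin{equation}\label{eq:pay}
0\le p_j\le\bar u_j\Lambda.
\end{equation}
The continuous function $\alpha_{-j}\mapsto\max_{a_j}u_j(a_j,\alpha_{-j})$ has a connected domain and attains $0$ and $\bar u_j$. So there is a profile $\alpha$ at which $j$ plays a best response and $u_j(\alpha)=p_j/\Lambda$. Play this $\alpha$ in every remaining period $s$ of the window, whatever happens. Keep $\xi$ and $z$, and update the balance by
\[
\delta b'=b+(1-\theta)\xi^s+\theta z^s-u(a).
\]
Then $b'\in H$, and
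\begin{equation}\label{eq:indiff}
u_i(a)+\delta p_i'=p_i\quad\text{for all }i\ne j\text{ and all }a.
\end{equation}

\emph{Rule 3: passing to a new block.} After the update by Rule 1 or 2, take $\zeta$ from (B) for the current balance. Replace $z$ by $z+\zeta/\theta$ and the balance by $0$. This leaves the promise unchanged.

We verify by induction on time that the rules are well defined after every history. Play starts, and each later block starts, with $|b|\le c$. A block has at most $mL$ periods, and $\delta^{mL}\ge\underline\Delta^m$. So \eqref{eq:quad} gives $|b|\le C\sqrt L$ as long as Rule 1 is in use, and also at the start of a window.

Admissibility gives $0\le y_j^t(\xi)\le\bar u_j\Lambda$ in Rule 2. Since $z$ takes values in $Z$,
\[
\eta\Lambda-|b|\le p_j\le\bar u_j\Lambda-\eta\Lambda+|b|.
\]
At the first period of a window, $\Lambda\ge K\underline\Delta$, so $\eta\Lambda\ge C\sqrt L\ge|b|$ for large $L$. If play starts later in a window, then $b=0$. This proves \eqref{eq:pay}.

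During a window, $|b|\le\underline\Delta^{-1}(C\sqrt L+2BK)\le CK$. Each use of Rule 3 therefore changes each $z^s$ by at most $CK/L$, in a direction in $H_0$. Any given $z^s$ is changed at most $m+1$ times. As $K/L\to0$, the reserve stays in $Z$ for large $L$.

It remains to check payoffs and incentives. Under Rule 2, the retiring player plays a best response in each period, her actions do not affect the play she faces, and she receives $p_j$ in expectation. Now work backward through a player's life, using \eqref{eq:promise} and \eqref{eq:indiff}. At every history up to the point where her final window is fixed by Rule 2, her expected remaining payoff equals her promise. Under Rule 1, she has no profitable one-shot deviation, because $\alpha$ is a Nash equilibrium of $u-g$. In other players' final windows, she is indifferent among all her actions by \eqref{eq:indiff}. Lives are finite, so the one-shot deviation principle proves the claim.

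\paragraph{Step 3: The equilibrium path.}
Let $\xi$ be an admissible path, and put $x^*=(1-\theta)\xi+\theta v^0$. We define a sequence of pure profiles $(a^t)$. In each window, let $a^t$ maximize the payoff of the player who is about to retire.

Outside the windows, write $x^{*t}=\sum_a\mu^t(a)u(a)$, where $\mu^t$ is a probability distribution that depends only on the vector $x^{*t}$. Keep a counter for each $a\in A$, set to zero at the start of each overlap. In period $t$, add $\mu^t(a)$ to each counter. Let $a^t$ be a profile with the largest counter, breaking ties by a fixed order, and subtract $1$ from that counter. After each period, the counters sum to zero and all exceed $-1$. So their absolute values sum to at most $2|A|$.

Put $\pi^t=u(a^t)$. Over any interval of non-window periods in one overlap, the sum of $\pi^t-x^{*t}$ has norm at most $4|A|B$. By summation by parts, the same bound holds for the discounted sum. A life contains at most $m$ overlaps, so
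\begin{equation}\label{eq:close}
|y_i^t(\pi)-y_i^t(x^*)|\le m(4|A|B+2BK)\le C_1K\quad\text{for all }i\text{ and }t,
\end{equation}
where $C_1=m(4|A|B+2B)$. If the holder of position $j$ retires at the end of the current overlap, she receives $\bar u_j$ throughout the window. Therefore
\begin{equation}\label{eq:old}
y_j^t(\pi)\ge y_j^t(x^*)-4|A|B.
\end{equation}

The players follow $(a^t)$. Simultaneous deviations are ignored. So are deviations by the retiring player during her final window, which cannot benefit her. Any other unilateral deviation, say by the holder of position $i$ in period $t$, gains at most $2B$ in that period. From $t+1$ on, play switches permanently to an equilibrium from Step 2, chosen so that
\begin{equation}\label{eq:deter}
p_i\le y_i^{t+1}(\pi)-2B/\underline\Delta.
\end{equation}
Since $\delta\ge\underline\Delta$, this deters the deviation. The initial state uses the path $\xi$ and is chosen as follows.
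\begin{itemize}
\item Suppose that the deviator retires at the end of the current overlap. Then $t$ is before the window. Take $z\equiv v^0$ and $b=-(4|A|B+2B/\underline\Delta)\,d/d_i$. Then \eqref{eq:deter} follows from \eqref{eq:old}.
\item Otherwise, she is present throughout the block $I$ that follows the block containing $t$. Take $b=0$. Let $z=v^0-(c_1K/L)\,d/d_i$ on $I$, and $z=v^0$ elsewhere. Since $\sum_{s\in I}\delta^{s-t-1}\ge L\underline\Delta^{m+1}$, we get $p_i\le y_i^{t+1}(x^*)-\theta c_1K\underline\Delta^{m+1}$. With $c_1=(C_1+2B/\underline\Delta)/(\theta\underline\Delta^{m+1})$, \eqref{eq:deter} follows from \eqref{eq:close}.
\end{itemize}
These states satisfy the hypotheses of the claim with a constant $c$ independent of $L$. So, for large $L$, we have a subgame perfect equilibrium with path $(a^t)$.

Every entrant has $y_i^{t_k}(\mathbf 1)\ge L\underline\Delta$. By \eqref{eq:close}, her average payoff differs from her average payoff under $\xi$ by at most
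\begin{equation}\label{eq:err}
2B\theta+\frac{C_1K}{L\underline\Delta}.
\end{equation}
If $S$ and $\xi$ repeat every $P$ overlaps, so does $(a^t)$.

\paragraph{Step 4: Conclusion.}
Fix $\theta\in(0,1)$ with $2B\theta\le\epsilon/4$. For large $L$, the bound \eqref{eq:err} is at most $\epsilon/2$. Part 1 follows from Case I with $\xi=x$.

For part 2, let $\Delta_0=\min\{1/2,\epsilon/(12B)\}$. Part 1 covers all large $T$ with $\delta^T\ge\Delta_0$. So suppose that $\delta^T<\Delta_0$. Define $w^k$ from the SIR path $x$ by \eqref{eq:w}. Each $w_i^k$ is a positively weighted sum of the remaining payoffs of successive holders of position $i$, so $w^k\in V^*$. Let $\xi$ equal $w^k$ throughout overlap $k$. This path is admissible in Case II, and it is periodic if $S$ and $x$ are.

An entrant $i\in N_k$ puts weight at least $1-\Delta_0$ on overlap $k$. Her average payoff under $x$ is thus within $2B\Delta_0$ of $\bar x_i^k$, the discounted average of $x_i$ over that overlap. In turn, $\bar x_i^k$ is within $2B\Delta_0$ of $w_i^k$, and $w_i^k$ is within $2B\Delta_0$ of her average payoff under $\xi$. So her payoffs under $x$ and $\xi$ differ by at most $6B\Delta_0\le\epsilon/2$.

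Finally, fix $L$ large enough for Case II. Put $\bar\delta=2^{-1/L}$, and take $\bar T\ge L$ also large enough for part 1 with $\underline\Delta=\Delta_0$. Applying Case II to $\xi$ proves part 2. \qed

\end{document}
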